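# A median argument for heat-kernel bounds in a balanced random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Tran proved that the invariant density and the heat-kernel bounds of a random walk in a uniformly elliptic balanced random environment have positive and negative exponential moments. Their proof rests on the Armstrong–Smart theory of quantitative homogenization. We give a short proof that assumes no homogenization result. Its main observation is that averaging a finite-range random field along the walk moves both ends of the field's range a fixed fraction of the way toward its median. We also obtain a better exponent in the lower bounds.

## 1. Introduction

### Setting and theorem

Let $d\ge2$. An environment $\omega$ assigns a positive diagonal matrix $\omega(x)$ to each $x\in\mathbb Z^d$. Put $a_i(x)=\omega_i(x)/\operatorname{tr}\omega(x)$, so that $\sum_i a_i(x)=1$. We consider only environments with $a_i(x)\ge2\kappa$, where $\kappa\in(0,\frac1{2d}]$ is fixed.

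The walk $(X_n)$ has transition matrix $\pi(x,x\pm e_i)=a_i(x)/2$. Its law and expectation from $x$ are $P^x$ and $E^x$. The continuous-time walk $(Y_t)$ has transition kernel $p_t(x,y)$ and generator
$$
Lu=\pi u-u=\tfrac12\sum_i a_i\nabla_i^2u,\qquad \nabla_i^2u(x)=u(x+e_i)+u(x-e_i)-2u(x).
$$

The law $\mathbb P$ of the environment is invariant under the shifts $\theta_x$ and has a finite range of dependence $\Delta\in\mathbb N$. That is, the restrictions of $\omega$ to two sets at distance at least $\Delta$ are independent. The i.i.d. case is $\Delta=1$. Positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $d,\kappa,\Delta$.

Lawler [La] constructed a probability measure $\mathbb Q$, equivalent to $\mathbb P$, that is invariant for the chain $(\theta_{X_n}\omega)$. Put
$$
\rho(x)=\frac{d\mathbb Q}{d\mathbb P}(\theta_x\omega),\qquad \rho(S)=\sum_{x\in S}\rho(x),\qquad \bar a_i=E_{\mathbb Q}[a_i(0)]\in[2\kappa,1].
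$$
Invariance of $\mathbb Q$ says that $\rho\pi=\rho$ almost surely. Finally, write $B_r(x)=\{y\in\mathbb Z^d:|y-x|<r\}$, $B_r=B_r(0)$, and
$$
\mathfrak h(r,t)=\frac{r^2}{r\vee t}+r\log\Big(\frac rt\vee1\Big).
$$

**Theorem.** *Let $\sigma=\frac1{2\kappa}-d\ge0$. There is a random variable $H\ge1$ with*
$$
\mathbb P(H>R)\le C\exp\big(-R^d e^{-C(\log R)^{2/3}}\big)\qquad(R\ge2),\tag{1}
$$
*and hence $\mathbb E\exp(H^{d-\varepsilon})<\infty$ for every $\varepsilon>0$, such that the following hold almost surely.*

*(a) $cH^{-\sigma}\le\rho(0)\le CH^{d-1}$. In particular, $\mathbb E\exp(\rho(0)^q)<\infty$ for $-\frac d\sigma<q<\frac d{d-1}$, where $d/0=\infty$.*

*(b) For all $r\ge1$,*
$$
cH^{-\sigma}\le\frac{r^d\rho(0)}{\rho(B_r)}\le CH^{d-1}.
$$

*(c) For all $x\in\mathbb Z^d$ and $t>0$,*
$$
cH^{-\sigma}(1+t)^{-d/2}e^{-C|x|^2/t}\le p_t(x,0)\le CH^{d-1}(1+t)^{-d/2}e^{-c\mathfrak h(|x|,t)}.
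$$

This contains the main theorem of Guo and Tran [GT], which has the larger exponent $s=\sigma+2$ in place of $\sigma$ and a variable $H$ depending on $\varepsilon$. Their 2022 preprint treats i.i.d. environments, and the published version treats finite range of dependence.

### Previous proofs

The proof in [GT] has three layers.

1. It starts from the algebraic homogenization rate of Guo, Peterson and Tran [GPT]. That result adapts the Armstrong–Smart analysis [AS] of a subadditive Monge–Ampère quantity.
2. It bounds Green functions by comparison with piecewise barriers, following Armstrong and Lin [AL].
3. It transfers these bounds to $\rho$ and $p_t$ by the adjoint Harnack inequality and the Gaussian estimates of Deuschel and Guo [DG].

Armstrong, Fehrman and Lin [AFL] obtain continuum analogues, and a quantitative local limit theorem, by homogenizing the parabolic Green function. They also start from [AS]. The recent work of Huang and Ma [HM] on degenerate coefficients follows the framework of [AS] as well. The finer estimates on $\rho$ in [GT2] take [GT] as an input. I know of no earlier proof of the theorem that avoids the Armstrong–Smart theory.

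### What is new

The proof below dispenses with the first two layers and with the adjoint Harnack inequality. Two short arguments take their place.

* **A median argument** (Section 3) shows that the walk averages the coefficients with error $\exp(-c\sqrt{\log N})$ in time $N$. This rate has the same form as that of Caffarelli and Souganidis [CS]. It is weaker than an algebraic rate, but we only need summability over dyadic scales.
* **A single test function** (Section 4) in the equation $\rho\pi=\rho$ then gives $\rho(B_R)\asymp R^d$ for all $R\ge H$.

Beyond the existence of $\mathbb Q$, which is needed to state the theorem, the proof of (a) and (b) quotes only the ergodic theorem and the inequalities of Hoeffding and Doob. As in [GT], part (c) follows from (b) and known Gaussian estimates expressed in terms of $\rho$. The appendix derives those estimates from the ordinary parabolic Harnack inequality.

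## 2. Two deterministic lemmas

The estimates in this section are lattice versions of results of Bauman [Ba] and Fabes and Stroock [FS]. We prove them in full.

**Lemma 1.** *Let $R\in[1,\infty]$, and let $m:\mathbb Z^d\to[0,\infty)$ satisfy $m\pi\le(1+R^{-2})m$. For $x\in\mathbb Z^d$, $0<r\le2dR$ and $S\subset B_r(x)$,*
$$
m(B_{2r}(x))\le C\,m(B_r(x)),\tag{2}
$$
$$
m(S)\le C\big(|S|/r^d\big)^{1/d}\,m(B_r(x)).\tag{3}
$$
*If $R=\infty$, then for all $r\ge1$,*
$$
c\,r\,m(0)\le m(B_r)\le Cr^{1/(2\kappa)}m(0).\tag{4}
$$

*Proof.* We may take $x=0$.

*Proof of (2).* For neighbours $y,z$ we have $\kappa m(y)\le 2m(z)$. This proves (2) for $r\le A:=2/\kappa$. It also shows that
$$
Z(\lambda)=\sum_y m(y)e^{-\lambda|y|^2}
$$
is finite for $\lambda>0$, and that $Z(1)\le Cm(0)$. For $w(y)=e^{-\lambda|y|^2}$,
$$
\pi w(y)=e^{-\lambda}w(y)\sum_i a_i(y)\cosh(2\lambda y_i)\ge e^{-\lambda}w(y)\big(1+4\kappa\lambda^2|y|^2\big).
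$$
Summing against $m$ gives
$$
-\frac{Z'(\lambda)}{Z(\lambda)}\le\frac{e^\lambda(1+R^{-2})-1}{4\kappa\lambda^2}.\tag{5}
$$

For $A\le r\le2dR$, take $\lambda=A^2/r^2$. Since $A\ge4d$, we have $R^{-2}\le\lambda\le1$. The numerator in (5) is at most $e^{2\lambda}-1\le8\lambda$, so the right side is at most $A/\lambda\le r^2/2$. The left side is the mean of $|y|^2$ under the probability measure $mw/Z$. Markov's inequality therefore gives $Z(\lambda)\le2m(B_r)$. Since $m(B_{2r})\le e^{4A^2}Z(\lambda)$, we obtain (2).

*Proof of (3).* We may assume $r\ge1$ and $S\neq\emptyset$. Let $u\ge0$ solve $Lu=-\mathbf 1_S$ in $B_{2r}$ and vanish elsewhere. We bound $u$ by the standard Aleksandrov argument [KT].

If $p\in\mathbb R^d$ and $|p|<(\max u)/(5r)$, the maximum of $u(y)-p\cdot y$ over $B_{2r+1}$ is attained at some $y\in B_{2r}$. At this point
$$
u(y+e_i)-u(y)\le p_i\le u(y)-u(y-e_i)\qquad(1\le i\le d).
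$$
So $p$ lies in a box determined by $y$. The side lengths $-\nabla_i^2u(y)$ are nonnegative, and their sum is at most $-Lu(y)/\kappa=\mathbf 1_S(y)/\kappa$. These boxes have total volume at most $\kappa^{-d}|S|$, and they cover a ball of radius $(\max u)/(5r)$. Hence
$$
u\le\delta r^2,\qquad\text{where }\delta=C\big(|S|/r^d\big)^{1/d}.
$$

Now set $h(y)=\delta(4r^2-|y|^2)-u(y)$, so that $B_r\subset\{h>0\}\subset B_{2r}$. On $\{h>0\}$ we have $L(h_+)\ge Lh=\mathbf 1_S-\delta$. Elsewhere $L(h_+)\ge0$. Thus
$$
m(S)-\delta\,m(B_{2r})\le\sum m\,L(h_+)\le R^{-2}\sum m\,h_+\le C\delta\,m(B_{2r}),
$$
and (3) follows from (2).

*Proof of (4).* The lower bound is (3) with $S=\{0\}$. For $R=\infty$ and $\lambda\le1$, the right side of (5) is at most $(\lambda^{-1}+1)/(4\kappa)$. Integrating over $[r^{-2},1]$ gives
$$
m(B_r)\le eZ(r^{-2})\le Cr^{1/(2\kappa)}Z(1)\le Cr^{1/(2\kappa)}m(0).\qquad\square
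$$

Lemma 1 applies to $\rho$ with $R=\infty$. For an event $\mathcal A$, take $S=\{x\in B_r:\theta_x\omega\in\mathcal A\}$ in (3) and let $r\to\infty$. Finite range of dependence makes $\mathbb P$ ergodic, so the spatial ergodic theorem gives
$$
\mathbb Q(\mathcal A)\le C\,\mathbb P(\mathcal A)^{1/d}.\tag{6}
$$

Let $T_R$ be a geometric variable on $\{0,1,\dots\}$ with mean $R^2$, independent of the walk and the environment. Let $K_R(x,\cdot)$ be the law of $X_{T_R}$ under $P^x$. Explicitly,
$$
K_R=(1-z)\sum_{n\ge0}z^n\pi^n,\qquad z^{-1}=1+R^{-2}.
$$
Thus $K_R\pi\le(1+R^{-2})K_R$, and Lemma 1 applies to $K_R(x,\cdot)$ too. The walk is a martingale with $E^x|X_n-x|^2=n$. Conditioning on $T_R$ and applying Doob's inequality gives
$$
P^x\Big(\max_{n\le T_R}|X_n-x|\ge\Lambda R\Big)\le\Lambda^{-2}\qquad(\Lambda>0).\tag{7}
$$

**Lemma 2.** *There is $\gamma=\gamma(d,\kappa)\in(0,\frac12)$ with the following property. If $R$ is a power of $2$ and $S$ contains at least a quarter of the cube $I=x+\{0,\dots,R-1\}^d$, then $K_R(x,S)\ge2\gamma$.*

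*Proof.* This is a Calderón–Zygmund covering argument. Let $m=K_R(x,\cdot)$, and assume $S\subset I$. Each dyadic subcube $J\subset I$ of side $\ell$ satisfies $B_{\ell/2}(y)\subset J\subset B_{d\ell}(y)$ for some lattice point $y$. So (2), (3) and (7) give three facts.

* $m(I)\ge c\,m(B_{2R}(x))\ge c$.
* If $J\ne I$, the dyadic parent of $J$ has mass at most $Cm(J)$.
* There is $\eta=\eta(d,\kappa)\in(0,1)$ such that $|J\setminus S|\le\eta|J|$ implies $m(J)\le2m(J\cap S)$.

Call $J$ *full* if $|J\setminus S|\le\eta|J|$. If $I$ is full, then $m(S)\ge c$.

Otherwise, let $S'$ be the union of the parents of the maximal full cubes. The maximal full cubes are disjoint, so $m(S')\le Cm(S)$. Every point of $S$ is itself a full cube, so $S\subset S'$. Moreover $S'$ is a disjoint union of cubes that are not full, so $|S|\le(1-\eta)|S'|$.

Replace $S$ by $S'$ and repeat. Since initially $|S|\ge|I|/4$, the cube $I$ becomes full after at most $\eta^{-1}\log4$ steps. Each step multiplies the mass by at most $C$, so the original set has mass at least $c$. $\square$

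## 3. The median argument

We need one standard concentration bound. If an event $\mathcal A$ depends only on the environment in $B_\ell$, where $\ell\in\mathbb N$, then for finite $D\subset\mathbb Z^d$ and $\delta>0$,
$$
\mathbb P\Big(\#\{x\in D:\theta_x\omega\in\mathcal A\}\ge(\mathbb P(\mathcal A)+\delta)|D|\Big)\le\exp\big(-c\,\delta^2|D|/\ell^d\big).\tag{8}
$$
Indeed, split $D$ into its $b=(2\ell+\Delta)^d$ residue classes modulo $2\ell+\Delta$. Within a class the indicators are independent. By Hölder's inequality and Hoeffding's lemma, the centred count $W$ satisfies $\mathbb Ee^{\lambda W}\le e^{b\lambda^2|D|/8}$. Markov's inequality with $\lambda=4\delta/b$ gives (8).

**Proposition 3.** *Let $k\in\mathbb N$ and $N=2^{5k^2}$. There are a random time $T$ of mean at most $N$, independent of the walk and the environment, and an event $\mathcal A_k$ depending only on the environment in $B_N$, such that $\mathbb P(\mathcal A_k)\le Ce^{-k}$ and*
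$$
\max_i\big|E^x[a_i(X_T)]-\bar a_i\big|\le Ce^{-ck}\qquad\text{whenever }\theta_x\omega\notin\mathcal A_k.
$$

*Proof.* Put $\Lambda=2^k$. We may assume $\Lambda^{-2}\le\gamma$, since for the remaining $k$ we can take $T=0$ and $\mathcal A_k=\emptyset$. Set
$$
R_j=\Lambda^{2j},\qquad\ell_j=2\Lambda R_j,\qquad T=T_{R_1}+\dots+T_{R_k},
$$
with independent summands. Both $\ell_k$ and the mean of $T$ are at most $N$. We treat one index $i$, and take $\mathcal A_k$ to be the union of the $d$ resulting exceptional events. Let
$$
v(x)=E^x[a_i(X_T)]=K_{R_k}\cdots K_{R_1}a_i(x).
$$

*Step 1: localization.* Let $\widetilde K_j(x,\cdot)$ be the law of the walk from $x$, stopped at time $T_{R_j}$ or on leaving $B_{\Lambda R_j}(x)$, whichever comes first. By (7), it is within $\Lambda^{-2}$ of $K_{R_j}(x,\cdot)$ in total variation. Define stationary fields with values in $[0,1]$ by $v_0=a_i$ and $v_j=\widetilde K_jv_{j-1}$. Then
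$$
|v-v_k|\le k\Lambda^{-2}.\tag{9}
$$
Since $\ell_{j-1}+\Lambda R_j+1\le\ell_j$, the value $v_j(x)$ depends only on the environment in $B_{\ell_j}(x)$.

*Step 2: both sides of the median appear in every cube.* Let $\mu_j\in[0,1]$ be a median of $v_j(0)$ under $\mathbb P$. Let $\mathcal G$ be the event that, for all $1\le j\le k$ and $x\in B_{\ell_k}$, each of the sets
$$
\{v_{j-1}\le\mu_{j-1}\},\qquad\{v_{j-1}\ge\mu_{j-1}\}\tag{10}
$$
contains at least a quarter of the cube $x+\{0,\dots,R_j-1\}^d$.

The events $\{v_{j-1}(0)>\mu_{j-1}\}$ and $\{v_{j-1}(0)<\mu_{j-1}\}$ each have probability at most $\frac12$. Apply (8) to them with $\delta=\frac14$. As $R_j/\ell_{j-1}=\Lambda/2$, a union bound gives
$$
\mathbb P(\mathcal G^c)\le CkN^d\exp(-c\,2^{kd})\le Ce^{-k}.
$$
On $\mathcal G$, Lemma 2 shows that $\widetilde K_j(x,\cdot)$ gives each set in (10) mass at least $2\gamma-\Lambda^{-2}\ge\gamma$. Lemma 2 holds for every environment and every set, so the dependence between $\widetilde K_j$ and $v_{j-1}$ does not matter.

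*Step 3: contraction.* Define deterministic numbers by $\alpha_0=0$, $\beta_0=1$ and
$$
\alpha_j=(1-\gamma)\alpha_{j-1}+\gamma\mu_{j-1},\qquad\beta_j=(1-\gamma)\beta_{j-1}+\gamma\mu_{j-1}.
$$
They lie in $[0,1]$, and $\beta_j-\alpha_j=(1-\gamma)^j$. We claim that on $\mathcal G$,
$$
\alpha_j\le v_j(x)\le\beta_j\qquad\text{for }0\le j\le k,\ |x|\le\ell_k-\ell_j.
$$

This is clear for $j=0$. For the induction step, note that $\widetilde K_j(x,\cdot)$ is supported in $\{|y|\le\ell_k-\ell_{j-1}\}$, where $v_{j-1}\le\beta_{j-1}$. Split off from this measure a part of mass exactly $\gamma$ carried by $\{v_{j-1}\le\mu_{j-1}\}$. This gives
$$
v_j(x)\le\gamma\mu_{j-1}+(1-\gamma)\beta_{j-1}=\beta_j.
$$
The lower bound is symmetric, which proves the claim.

It follows that the event $\mathcal A=\{v_k(0)\notin[\alpha_k,\beta_k]\}$ has probability at most $Ce^{-k}$. It depends only on the environment in $B_N$. Outside $\mathcal A$, (9) gives $|v(0)-\alpha_k|\le Ce^{-ck}$.

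*Step 4: identifying the constant.* Invariance of $\mathbb Q$ gives $E_{\mathbb Q}[v(0)]=\bar a_i$. By (6),
$$
|\bar a_i-\alpha_k|\le Ce^{-ck}+\mathbb Q(\mathcal A)\le Ce^{-ck}.
$$
Hence $|v(0)-\bar a_i|\le Ce^{-ck}$ outside $\mathcal A$. Shifting by $x$ completes the proof. $\square$

## 4. Volume growth

We define $H$ by counting exceptional points. This way of gaining stochastic integrability is also used in [GPT], where it is credited to Berger.

For $n\ge1$ put $k=\lceil n^{1/3}\rceil$. Call $n$ *good* if
$$
\#\{x\in B_{2^n}:\theta_x\omega\in\mathcal A_k\}<\big(\mathbb P(\mathcal A_k)+e^{-k}\big)|B_{2^n}|.
$$
By (8),
$$
\mathbb P(n\text{ is not good})\le\exp\big(-c\,e^{-2k}2^{dn-5dk^2}\big)\le\exp\big(-2^{dn-Cn^{2/3}}\big).
$$
Let $H=2^{n_0}$, where $n_0\ge1$ is the least integer such that every $n\ge n_0$ is good. Summing the last bound over $n\ge\lfloor\log_2R\rfloor$ proves (1).

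**Proposition 4.** *Almost surely, $\rho(B_R)\asymp R^d$ for all $R\ge H$.*

*Proof.* Let $R\ge H$. Choose $n$ with $2^{n-1}<R\le2^n$, so that $n$ is good. Take $N$ and $T$ from Proposition 3 with $k=\lceil n^{1/3}\rceil$. Note that
$$
N/R\le2^{5k^2-(k-1)^3}\le Ce^{-k}.
$$

*Step 1: replacing $a_i$ by $\bar a_i$.* Suppose that $\varphi$ is supported in $B_R$, that $|\varphi|\le1$, and that $|\varphi(x)-\varphi(y)|\le1/R$ for neighbours $x,y$. We claim that
$$
\Big|\sum_x\rho(x)\varphi(x)\big(a_i(x)-\bar a_i\big)\Big|\le Ce^{-ck}\rho(B_R).\tag{11}
$$
Write $f=a_i-\bar a_i$, so that $|f|\le1$. By invariance of $\rho$, the sum equals $\sum_x\rho(x)E^x[(\varphi f)(X_T)]$, which is
$$
\sum_x\rho(x)\varphi(x)E^x[f(X_T)]+\sum_x\rho(x)E^x\big[(\varphi(X_T)-\varphi(x))f(X_T)\big].
$$

Since $n$ is good, the set $S=\{x\in B_R:\theta_x\omega\in\mathcal A_k\}$ has at most $Ce^{-k}R^d$ points. By Proposition 3 and (3), the first sum is at most $Ce^{-ck}\rho(B_R)+\rho(S)\le Ce^{-ck}\rho(B_R)$ in absolute value.

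In the second sum, condition on $T$ and write $\varphi(X_T)-\varphi(X_0)$ as a sum of $T$ increments. By invariance of $\rho$ and (2), its absolute value is at most
$$
N\sum_x\rho(x)E^x|\varphi(X_1)-\varphi(x)|\le\frac NR\,\rho(B_{R+1})\le Ce^{-k}\rho(B_R).
$$
This proves (11).

*Step 2: the test function.* For $z\in\mathbb R^d$ and $r>0$ let
$$
\psi(z)=\Big(1-\sum_i z_i^2/\bar a_i\Big)_+,\qquad F=\psi^4,\qquad g=\psi^3,\qquad M(r)=r^{-d}\sum_x\rho(x)g(x/r).
$$
The function $\psi$ vanishes for $|z|\ge1$ and is at least $\frac12$ for $|z|\le\sqrt\kappa$. So (2) gives
$$
M(r)\asymp r^{-d}\rho(B_r).\tag{12}
$$
Since $\bar a_i\partial_iF=-8z_ig$, we have $\sum_i\bar a_i\partial_i^2F=-8(d\,g+z\cdot\nabla g)$. Therefore
$$
8R^{d+1}M'(R)=\sum_x\rho(x)\sum_i\bar a_i\,(\partial_i^2F)(x/R).
$$
On the other hand, $F$ is $C^3$ and compactly supported. Invariance of $\rho$ and Taylor's formula give
$$
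0=2R^2\sum_x\rho(x)\,L[F(\cdot/R)](x)=\sum_x\rho(x)\sum_i a_i(x)(\partial_i^2F)(x/R)+O\big(R^{-1}\rho(B_{R+1})\big).
$$
Subtract the two identities and apply (11) to $\varphi=c\,(\partial_i^2F)(\cdot/R)$. Together with (2) and (12), this yields
$$
R\,|M'(R)|\le Ce^{-cn^{1/3}}M(R).
$$

The total variation of $\log M$ on $[H,\infty)$ is therefore at most $C\sum_ne^{-cn^{1/3}}\le C$. By (12),
$$
R^{-d}\rho(B_R)\asymp r^{-d}\rho(B_r)\qquad\text{for all }R,r\ge H.
$$
Finally let $r\to\infty$. The ergodic theorem gives $\rho(B_r)/|B_r|\to\mathbb E\rho(0)=1$, and the proposition follows. $\square$

## 5. Proof of the theorem

The tail bound (1) was proved in Section 4. Put $\Phi(r)=r^d\rho(0)/\rho(B_r)$. By (4),
$$
cr^{-\sigma}\le\Phi(r)\le Cr^{d-1}\qquad(r\ge1).
$$
This proves (b) for $1\le r\le H$. For $r\ge H$, Proposition 4 gives $\Phi(r)\asymp\rho(0)\asymp\Phi(H)$. This proves the rest of (b) and the bounds in (a). For $q$ in the stated range, these bounds give $\rho(0)^q\le C^{|q|}H^p$ for some $p<d$. The moment statement then follows from (1).

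For (c), let $V(r)=\rho(B_{r\vee1})/\rho(0)$. The Gaussian estimates of [DG], also proved in the appendix, state that
$$
\frac{c}{V(\sqrt t)}\,e^{-C|x|^2/t}\le p_t(x,0)\le\frac{C}{V(\sqrt t)}\,e^{-c\mathfrak h(|x|,t)}\qquad(x\in\mathbb Z^d,\ t>0).\tag{13}
$$
Inserting (b) with $r=\sqrt t\vee1$ gives (c). $\square$

## Appendix. The deterministic estimate (13)

Estimates of this type are due to Escauriaza [Es], Mustapha [Mu], and Deuschel and Guo [DG]. Guo and Tran quote (13), and a reader content to do the same can skip this appendix.

We use the lattice Krylov–Safonov Harnack inequality (see [DG]; it is restated in the appendix of the preprint of [GT]): *if $R>0$ and $u\ge0$ solves $\partial_tu=Lu$ in $(0,4R^2)\times B_{2R}$, then*
$$
\sup_{(R^2,2R^2)\times B_R}u\le C\inf_{(3R^2,4R^2)\times B_R}u.
$$
In particular, if $u\ge0$ is a solution in $(t-2R^2,\infty)\times B_{2R}(x)$, then
$$
u(t,x)\le Cu(t+2R^2,y)\qquad\text{for }y\in B_R(x).\tag{14}
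$$
Let $u(t,x)=p_t(x,0)$, extended by zero to $t<0$. It solves the equation at all points with $t>0$ or $|x|>1$. Invariance gives $\sum_y\rho(y)u(t,y)=\rho(0)$ for $t\ge0$.

**Upper bound.** We first show that
$$
u(t,x)\le C/V(r),\qquad\text{where }r=\sqrt t\vee|x|.\tag{15}
$$
For $r\le2$ this follows from $u\le1$ and (2). For $r>2$, (14) applies with $R=r/4$. Summing it against $\rho(y)$ gives $u(t,x)\rho(B_{r/4}(x))\le C\rho(0)$. Since $B_r\subset B_{2r}(x)$, (15) follows from (2).

Suppose now that $|x|>\sqrt t$, and let $\tau$ be the exit time of $Y$ from $B_{|x|/2}(x)$. Then $|x|\le4(|Y_\tau|\vee1)$. The strong Markov property, (15) and (2) give
$$
u(t,x)\le C\,P^x(\tau\le t)/V(|x|).
$$
By time $\tau$, some coordinate has moved by at least $b=|x|/(2\sqrt d)$. The processes $\exp(\pm\lambda(Y_s-x)_i-s(\cosh\lambda-1))$ are supermartingales. Take $\lambda=\log(1+b/t)$ and use $\cosh\lambda-1\le\frac12\lambda(e^\lambda-1)$ to obtain
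$$
P^x(\tau\le t)\le2d\,e^{-\lambda b+t(\cosh\lambda-1)}\le2d\,e^{-\lambda b/2}\le Ce^{-c\mathfrak h(|x|,t)}.
$$
The last step uses $\mathfrak h(r,t)\asymp r\log(1+r/t)$. If instead $|x|\le\sqrt t$, then $\mathfrak h(|x|,t)\le1$. So in all cases
$$
u(t,x)\le\frac{C\,e^{-c\mathfrak h(|x|,t)}}{V(\sqrt t\vee|x|)},\tag{16}
$$
which implies the upper bound in (13).

**Lower bound.** Following one shortest lattice path from $x$ to $z$, of length $\ell\le\sqrt d\,|x-z|$, gives
$$
p_t(x,z)\ge e^{-t}(\kappa t)^\ell/\ell!\ge\exp\big(-t-\ell^2/(\kappa t)\big).\tag{17}
$$
This settles all times up to $2$. It remains to bound $u(2t,x)$ for $t\ge1$.

For $r\ge\sqrt t\ge1$ we have $\mathfrak h(r,t)\ge r/\sqrt t$. By (16) and (2), for $j\ge0$ the annulus $2^j\sqrt t\le|y|<2^{j+1}\sqrt t$ contributes at most $Ce^{-c2^j}\rho(0)$ to $\sum_y\rho(y)u(t,y)=\rho(0)$. At least half of this sum therefore comes from $B_{C\sqrt t}$. By (2), some $z\in B_{C\sqrt t}$ satisfies $u(t,z)\ge c/V(\sqrt t)$.

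Let $n=1+\lfloor8|x-z|^2/t\rfloor\le C(1+|x|^2/t)$. It suffices to show that $u(2t,x)\ge e^{-Cn}u(t,z)$.

If $t\le8dn$, this follows from $u(2t,x)\ge p_t(x,z)u(t,z)$ and (17).

If $t>8dn$, put $R^2=t/(2n)$. Then $|x-z|/n+\sqrt d<R$. Rounding equally spaced points on the segment from $z$ to $x$ gives lattice points $z=y_0,\dots,y_n=x$ with $|y_{j+1}-y_j|<R$. Applying (14) $n$ times along this chain finishes the proof. $\square$
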